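\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd, mathrsfs}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\rtil}{\widetilde{r}}
\newcommand{\rhat}{\widehat{\rho}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp conditions for AH metrics]{Sharp curvature conditions for the compactification of asymptotically hyperbolic metrics}
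\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^{n+1},g)$ be complete, with an essential subset and with sectional curvature $-1+O(\omega(r))$. Among regularly decaying $\omega$, we find exactly those that force a Lipschitz conformal compactification: the condition is $\int e^r\omega\,dr<\infty$ if $n\ge3$, and $\omega=O(e^{-r})$ if $n\le2$. We also find the optimal H\"older--Zygmund regularity for every exponential rate and every number of controlled curvature derivatives, and show that no rate of sectional curvature decay forces a $C^{1,1}$ compactification. When the decay is fast, $g$ is asymptotic at the same rate to an exactly hyperbolic end.
\end{abstract}
\maketitle

\section{Introduction}

The boundary at infinity of a conformally compact metric is supplied as part of its definition. One would like to recover this boundary, and the regularity of the metric there, from curvature alone. In this note we find the sharp decay conditions under which this can be done. We first recall the terminology.

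A complete noncompact Riemannian $(n+1)$-manifold $(M,g)$, $n\ge1$, is \textit{conformally compact} of a given regularity class if $M$ is diffeomorphic to the interior of a smooth compact manifold with boundary $\Mbar$, and $\gbar=\rho^2g$ extends to a metric of that class on $\Mbar$ for a smooth defining function $\rho$. It is \textit{asymptotically hyperbolic} (AH) if also $|d\rho|_{\gbar}=1$ on $\partial M$. Neither $\Mbar$ nor $\rho$ is prescribed, so a negative result has to exclude all choices of both.

An \textit{essential subset} \cite{BM} is a compact domain $K\subset M$ whose boundary $Y$ is smooth and convex, and whose outward normal exponential map $Y\times[0,\infty)\to\overline{M\setminus K}$ is a diffeomorphism. We put $r=\dist(\cdot,K)$ and always assume
\begin{equation}\label{NSC}\tag{NSC}
\sec(\overline{M\setminus K})<0.
\end{equation}
Bahuaud \cite{Bah} proved that if $\sec=-1+O(e^{-r})$ and $|\nabla R|=O(e^{-ar})$ for some $a>1$, then $e^{-2r}g$ is a Lipschitz metric on the geodesic compactification $M\cup M(\infty)$, for a $C^{1,1}$ structure independent of $K$. As noted there, these hypotheses imply $\sec=-1+O(e^{-ar})$. Our first result identifies the decay that is actually needed.

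\begin{theorem}\label{thm:lip}
Let $\omega$ be a positive nonincreasing function. Suppose $(M,g)$ is complete, $K$ is an essential subset satisfying \eqref{NSC}, and
\begin{equation}\label{AHw}\tag{AH$_\omega$}
\sec(M\setminus K)=-1+O(\omega(r)).
\end{equation}
\begin{enumerate}
\item[(a)] If
\begin{equation}\label{Dini}\tag{D}
\int_0^\infty e^r\omega(r)\,dr<\infty,
\end{equation}
then $g$ is $C^1$ conformally compact and AH. Moreover $\Mbar=M\cup M(\infty)$, the metric $e^{-2r}g$ is Lipschitz on $\Mbar$, and the $C^{1,1}$ structure of $\Mbar$ is independent of $K$.
\item[(b)] If $n\le2$ and $e^r\omega(r)$ is bounded, then $g$ is $C^{0,1}$ conformally compact and AH.
\item[(c)] Both conditions are sharp. Assume that $e^{br}\omega(r)$ is nondecreasing for some $b<2$. If $n\ge3$ and \eqref{Dini} fails, or if $n\le2$ and $e^r\omega(r)$ is unbounded, there is a manifold satisfying the hypotheses, with $|\nabla^jR|=O(\omega(r))$ for all $j\ge1$, that is not $C^{0,1}$ conformally compact.
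\end{enumerate}
\end{theorem}

The same method settles all exponential rates. Let $\cK_{ijkl}=g_{il}g_{jk}-g_{ik}g_{jl}$ and $E=R+\cK$, so that $|E|$ is comparable to $\sup|\sec+1|$. Let $\sC^s$ be the H\"older--Zygmund class, which is $C^{[s],s-[s]}$ when $s$ is not an integer.

\begin{theorem}\label{thm:holder}
Suppose $(M,g)$ is complete, $K$ is an essential subset satisfying \eqref{NSC}, and for some $a>0$ and some integer $k\ge0$,
\begin{equation}\label{AHak}\tag{AH$_{a,k}$}
|\nabla^jE|=O(e^{-ar}),\qquad 0\le j\le k.
\end{equation}
Then $g$ is $\sC^{\min(a,k+2)}$ conformally compact and AH. For no $n$, $a$, $k$ can this exponent be increased. Further, for every $n$ and every positive nonincreasing $\omega$, there is a manifold satisfying \eqref{NSC} and \eqref{AHw} that is not $C^{1,1}$ conformally compact.
\end{theorem}

When $k=0$, decay faster than $e^{-2r}$ therefore gives no further regularity in this scale. It does give a model for the end, in the spirit of the theorem of Bando, Kasue and Nakajima \cite{BKN} for asymptotically flat manifolds.

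\begin{theorem}\label{thm:model}
In the setting of Theorem \ref{thm:holder}, suppose that one of the following holds:
\[
\textup{(i)}\ n\le2,\ a<2;\qquad
\textup{(ii)}\ n\notin\{2,3\},\ a>2;\qquad
\textup{(iii)}\ a>3.
\]
Then $M$ carries a smoothly conformally compact metric $g_0$, with curvature $-1$ outside a compact set, such that $|\nabla_{g_0}^j(g-g_0)|=O(e^{-ar})$ for $0\le j\le k+1$.
\end{theorem}

We make no claim about such a model for the remaining pairs $(n,a)$.

We now compare these results with earlier work. Bahuaud and Gicquaud \cite{BG} obtained $C^{0,a}$ for $a<1$ and $k=1$, and $C^{1,a-1}$ for $1<a<2$ and $k=2$. Hu, Qing and Shi \cite{HQS} were the first to drop the derivative hypotheses. For $k=0$ they obtained $C^{0,2a/3}$ if $a<1$, and $W^{2,p}$ for all finite $p$ if $a\ge2$. For $k=1$ and $a>2$ they obtained $C^{2,\alpha}$ for some $\alpha$. The strongest result for $k=0$ and $a<2$ is due to Gicquaud \cite{Gic}, who proved $C^{0,a}$ for $a<1$, and $C^{1,\mu}$ for all $\mu<a-1$ when $1<a<2$. In particular, a $C^1$ compactification was known for $\omega=e^{-ar}$ with $a>1$. Theorem \ref{thm:holder} attains the endpoint $\mu=a-1$ and gives the exact exponent for $a=1$ and $a\ge2$, and Theorem \ref{thm:lip} resolves the borderline at $a=1$.

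On the negative side, the example in \cite{Bah} excludes only a geodesic compactification. By Theorem \ref{thm:lip}(b), it does have a Lipschitz compactification when $n\le2$. Bahuaud and Lee \cite{BL} found Einstein metrics with $a=2$ that are $C^{1,1}$ but not $C^2$ conformally compact. The local question of whether bounded curvature yields $C^{1,1}$ coordinates is discussed in \cite{KL}.

Two ideas in the proofs come from these papers: differentiating the radial equations in Fermi coordinates \cite{Bah,BG}, and smoothing by Ricci flow \cite{HQS}. We combine them differently. We run the flow for a fixed time, compactify using the Fermi coordinates of the \textit{smoothed} metric, and treat the difference between the two metrics as an error term. This costs no regularity.

Section \ref{sec:fermi} fixes notation and contains the estimates in Fermi coordinates, and Section \ref{sec:flow} smooths the metric. The compactification is constructed in Section \ref{sec:cc}. In Section \ref{sec:model} we prove Theorem \ref{thm:model} and deduce Theorem \ref{thm:lip}(b). The examples that prove sharpness are in Section \ref{sec:ex}.

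\section{The geodesic compactification}\label{sec:fermi}

Our sign convention is $\sec(X,Z)=R(X,Z,Z,X)$. Primes denote $r$-derivatives, and $*$ denotes a universal bilinear operation. We begin with a standard source of essential subsets.

\begin{lemma}\label{lem:convex}
Let $g$ be complete and let $u$ be a smooth function with compact sublevel sets. If $du\ne0$, $\nabla^2e^u>0$ and $\sec<0$ on $\{u\ge c\}$, then $K=\{u\le c\}$ is essential and satisfies \eqref{NSC}. If also $\bigl||du|-1\bigr|\le\psi(u)$ there, with $\psi$ nonincreasing and integrable, then $r=u+O(1)$.
\end{lemma}

\begin{proof}
The boundary $Y$ is strictly convex, and $e^u$ grows at least linearly along outward normal geodesics. So the normal exponential map is a proper map from $Y\times[0,\infty)$ to $\{u\ge c\}$. Convexity and negative curvature exclude focal points, so it is a covering. It has one sheet because each point of $Y$ has one preimage. For the last claim, follow gradient lines of $u$ to bound $r$ from above, and use $|du|\le1+\psi(u)$ to bound it from below.
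\end{proof}

A Lipschitz AH metric satisfies $\nabla^2(1/\rho)=g/\rho+O(1)$. Hence, when $\sec\to-1$, an essential subset satisfying \eqref{NSC} is necessary for the conclusions of Theorem \ref{thm:lip}.

A \textit{rate} is a nonincreasing integrable function $\omega:[0,\infty)\to(0,1]$ with $\omega(r)\le C\omega(r+1)$. For any nonincreasing integrable $\omega$ with values in $(0,1]$, put
\[
\omega^*(r)=e^{-2r}\Bigl(1+\int_0^re^{2\tau}\omega(\tau)\,d\tau\Bigr).
\]
Then $\omega\le2\omega^*$, $(\omega^*)'=\omega-2\omega^*\le0$, and $e^{2r}\omega^*$ increases. So $\omega^*$ is a rate. By Fubini's theorem, $\omega^*$ satisfies \eqref{Dini} if $\omega$ does, and then $e^r\omega^*\to0$ by monotonicity.

Cover $Y$ by finitely many coordinate cubes $W$ with coordinates $y^\alpha$ and orthonormal frames $e_1,\dots,e_n$, all smooth on $\overline W$. Extend the frames by parallel transport along normal geodesics, and put $e_0=\partial_r$. Define $r$-dependent one-forms on $W$ by
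\[
J^i_\alpha=g(\partial_\alpha,e_i),\qquad
(\sigma^i{}_j)_\alpha=g(\nabla_{\partial_\alpha}e_j,e_i).
\]
Then $g=dr^2+J^TJ$, and $J'=SJ$, where $S=\nabla^2r$ is the shape operator. With $\cE_{ij}=-E(e_i,e_0,e_0,e_j)$, the Jacobi equation reads $J''=(1+\cE)J$. Define $\theta$ and $P$ by
\[
J=e^r\theta+e^{-r}P,\qquad J'=e^r\theta-e^{-r}P.
\]
The radial equations become
\begin{equation}\label{eq:ode}
\theta'=\tfrac12e^{-r}\cE J,\qquad
P'=-\tfrac12e^r\cE J,\qquad
(\sigma^i{}_j)'=E(e_0,\cdot,e_j,e_i)=E*J.
\end{equation}
With $\rho=e^{-r}$ we have
\begin{equation}\label{eq:gbar}
\rho^2g=d\rho^2+h_\rho,\qquad h_\rho=(\theta+\rho^2P)^T(\theta+\rho^2P).
\end{equation}

\begin{lemma}\label{lem:zero}
Suppose \eqref{NSC} holds and $|E|\le C\omega(r)$ for a rate $\omega$. Then $\theta$ converges uniformly to an invertible limit, $\rho^2P=O(\omega^*)$, and
\begin{equation}\label{eq:hess}
\nabla^2e^r=e^r\bigl(g+O(\omega^*)\bigr).
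\end{equation}
\end{lemma}

\begin{proof}
By \eqref{NSC}, $(J^TJ')'=J'^TJ'+J^T(1+\cE)J\ge0$. Since $Y$ is convex, $S\ge0$ for all $r$. Now $J=2e^r(1+S)^{-1}\theta$, so $\theta'=\cE(1+S)^{-1}\theta$, and the coefficient is $O(\omega)$. Gronwall's inequality bounds $\theta$ and $\theta^{-1}$, and $\theta$ converges. Thus $J=O(e^r)$, and \eqref{eq:ode} gives the bound on $P$. Finally $J^{-1}=O(e^{-r})$, so $S-1=-2e^{-r}PJ^{-1}=O(\omega^*)$. This is \eqref{eq:hess}.
\end{proof}

In particular $e^{-2r}g$ is uniformly equivalent to a product metric in the coordinates $(y,\rho)$. Its metric completion is obtained by adding one endpoint to each normal ray, and this is the geodesic compactification $M\cup M(\infty)$ of \cite{BM}.

Let $\partial^N$ denote any derivative of order $N$ in $(y,\rho)$. For a weight $\psi$, write $u\in\cO(\psi)$ if $|\partial^Nu|\le C_N\psi\rho^{-N}$ for all $N\ge0$. Equivalently, $|\partial_r^l\partial_y^mu|\le C_{l,m}\psi e^{mr}$ for all $l,m$.

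\begin{lemma}\label{lem:high}
Suppose in addition that $|\nabla^jE|\le C_j\omega(r)$ for all $j$. Then $J\in\cO(e^r)$, and
\[
\theta'\in\cO(\omega),\qquad \sigma'\in\cO(e^r\omega),\qquad P'\in\cO(e^{2r}\omega).
\]
\end{lemma}

\begin{proof}
Let $A=(J,J',\sigma)$, and let $E_j$ be the array of components of $\nabla^jE$ in the frame $e_0,\dots,e_n$. The connection forms of this frame are $\sigma$ and $J'$. Hence
\[
A'=LA+E_0*A,\qquad \partial_yE_j=A*E_{j+1}+A*E_j,
\]
where $L(J,J',\sigma)=(J',J,0)$ has norm $1$. Also, $E_j'$ consists of components of $E_{j+1}$.

We prove by induction on $m$ that $|\partial_y^mE_j|\le C\omega e^{mr}$ for all $j$, and that $|\partial_y^mA|\le Ce^{(m+1)r}$. The first bound is the hypothesis if $m=0$. If $m>0$ it follows from the second equation and the bounds of lower order. The first equation then gives, for $B=\partial_y^mA$,
\[
|B|'\le(1+C\omega)|B|+C\omega e^{(m+1)r}.
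\]
Since $\omega$ is integrable, Gronwall's inequality gives $|B|\le Ce^{(m+1)r}$. The $r$-derivatives are bounded by using the equations. So $A\in\cO(e^r)$ and $E_0\in\cO(\omega)$, and the lemma follows from \eqref{eq:ode}.
\end{proof}

We close this section with the function spaces. On a box, $u\in\sC^s$ means that $u$ is bounded and continuous, and that its $N$-th differences satisfy $|\Delta_v^Nu|\le C|v|^s$ for one, equivalently every, integer $N>s$. This is an algebra, and $C^{m-1,1}\subset\sC^m\subset C^{m-1,\alpha}$ for $\alpha<1$; see \cite{Tri}. Put
\[
\cO^s=\cO(\rho^s),\qquad \cZ^s=\{u \text{ smooth for } \rho>0:\ \rho\,\partial_\rho u\in\cO^s\}.
\]
Clearly $\cO^s\subset\cZ^s$ and $\partial\cZ^s\subset\cZ^{s-1}$. For tensors and maps these conditions refer to components.

\begin{lemma}\label{lem:spaces}
\begin{enumerate}
\item[(a)] If $u\in\cZ^s$, then
\begin{equation}\label{eq:HL}
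|\partial^Nu|\le C_N\rho^{s-N}\quad\text{for all integers $N\ge0$ with $N>s$}.
\end{equation}
In particular $\cZ^s=\cO^s$ for $s<0$.
\item[(b)] If $s>0$, then $\cZ^s\subset\cO^0$, and $\cZ^s$ is closed under composition with smooth maps. Each $u\in\cZ^s$ extends continuously to $\rho=0$, and $u\in\cO^s$ if it vanishes there.
\item[(c)] If $s>0$, then \eqref{eq:HL} implies $u\in\sC^s$ up to $\rho=0$.
\item[(d)] If $s>0$, every $u_0\in\sC^s(Y)$ is the boundary value of some $u\in\cZ^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only purely tangential derivatives need an argument. For these, integrate $\partial_\rho\partial_y^Nu=O(\rho^{s-N-1})$ from a fixed positive value of $\rho$.

(b) Integration in $\rho$ gives continuity, and then (a) with exponent $\min(s,\frac12)$ gives $u\in\cO^0$. The chain rule gives the claim on compositions. If $u=0$ on the boundary then $u=O(\rho^s)$. Interpolate between this and \eqref{eq:HL} on cubes of side comparable to $\rho$.

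(c) Fix $N>s$ and let $u_\delta(y,\rho)=\sum_{l<N}\frac{(-\delta)^l}{l!}\partial_\rho^lu(y,\rho+\delta)$. By Taylor's formula and \eqref{eq:HL}, $|u-u_\delta|\le C\delta^s$ and $|\partial^Nu_\delta|\le C\delta^{s-N}$. Take $\delta=|v|$.

(d) After a partition of unity, let $u=\kappa_\rho*u_0$ be the mollification at scale $\rho$ by a kernel whose moments of orders $1,\dots,[s]$ vanish. Then $\rho\,\partial_\rho\kappa_\rho$ annihilates polynomials of degree at most $[s]$. On each ball of radius $\rho$, the function $u_0$ is within $O(\rho^s)$ of such a polynomial. Hence $\rho\,\partial_\rho u\in\cO^s$.
\end{proof}

\section{Smoothing the metric}\label{sec:flow}

The next proposition lets us apply Lemma \ref{lem:high} without assuming anything about the higher derivatives of curvature. The estimates for $E$ and $\nabla E$ along the flow, with $\omega=e^{-ar}$ and $k=0$, are in \cite{HQS}.

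\begin{prop}\label{prop:smooth}
Suppose \eqref{NSC} holds and $|\nabla^jE|\le C\omega(r)$ for $j\le k$, where $\omega$ is a rate. Then $M$ carries a complete metric $\gtil$ with the following properties.
\begin{enumerate}
\item[(a)] $|\widetilde\nabla^j\widetilde E|\le C_j\omega(r)$ for all $j$.
\item[(b)] $|g-\gtil|+|\nabla-\widetilde\nabla|\le C\omega(r)$.
\item[(c)] Let $U$ be a coordinate box of fixed size in which $\gtil$, its inverse and all its derivatives are bounded. Then $\|g-\gtil\|_{\sC^{k+2}(U)}\le C\sup_U\omega(r)$, where $C$ depends on $U$ only through those bounds.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p(j)=\frac12\max(j-k,0)$, and note that $p(i)+p(j)\le p(i+j)$. Since the curvature is bounded, Shi's theorem \cite{Shi} gives a smooth complete solution with bounded curvature of
\[
\partial_tg_t=-2F_t,\qquad F_t=\Rc(g_t)+ng_t,\qquad g_t|_{t=0}=g,
\]
on an interval $[0,T]$ with $T\le1$. By Shi's estimates, in the form due to Lu \cite[Theorem 3.29]{MT}, it satisfies $|\nabla^jE|\le C_jt^{-p(j)}$. In particular the metrics $g_t$ are uniformly equivalent, and their connections differ by bounded tensors. We set $\gtil=g_T$.

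The tensor $(\partial_t-\Delta)E$ is a universal polynomial of degree two in $E$. It has no constant term, because hyperbolic metrics are stationary. Commuting derivatives gives
\[
(\partial_t-\Delta)|\nabla^jE|^2\le-2|\nabla^{j+1}E|^2
+C|\nabla^jE|\sum_{i\le j}t^{-p(j-i)}|\nabla^iE|.
\]
Fix $m$, and let
\[
G=\sum_{j\le m}\frac{t^{2p(j)}}{(2p(j))!}\,|\nabla^jE|^2 .
\]
The term that comes from differentiating the $j$-th weight is absorbed by the negative term of index $j-1$. The superadditivity of $p$ bounds the remaining terms by $CG$. So $G$ is bounded, $(\partial_t-\Delta)G\le CG$, and $G\le C\omega(r)^2$ at $t=0$.

Let $\widehat r\ge1$ be smooth and equal to $r$ outside a compact set. By \eqref{eq:hess}, its gradient and Hessian are bounded for all $g_t$. Let $\widehat\omega$ be a mollification of $\omega$ at unit scale, and put $\psi=\widehat\omega(\widehat r)^2$. Then $\psi$ is comparable to $\omega(r)^2$, and $|\Delta\psi|\le C\psi$. For $\Lambda$ large and any $\delta>0$, the function
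\[
G-e^{\Lambda t}(\Lambda\psi+\delta\widehat r)
\]
is a subsolution of $\partial_t-\Delta-C$. It is negative at $t=0$ and outside a compact set, so it is nonpositive. Letting $\delta\to0$ gives
\begin{equation}\label{eq:weighted}
|\nabla^jE|\le C_j\,t^{-p(j)}\omega(r).
\end{equation}
This proves (a). Since $F_t$ is a contraction of $E$, integration in $t$ proves (b).

For (c), put $\varepsilon=\sup_U\omega(r)$. We claim that, in the coordinates of $U$,
\[
|\partial^jg_t|\le Ct^{-p(j)},\qquad |\partial^jF_t|\le C\varepsilon t^{-p(j)}.
\]
This holds for $j=0$. Assume it for all orders below $j$. The difference $\partial^jF-\nabla^jF$ is a sum of terms $\partial^{i_1}g*\dots*\partial^{i_l}g*\partial^iF$ with bounded coefficients, where $i_1+\dots+i_l+i=j$ and $i<j$. By \eqref{eq:weighted} and superadditivity,
\[
|\partial^jF_t|\le C\varepsilon\bigl(t^{-p(j)}+|\partial^jg_t|\bigr).
\]
Now apply Gronwall's inequality to $\partial_t\partial^jg_t=-2\partial^jF_t$, backwards from $t=T$. This proves the claim.

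Finally $g-\gtil=2\int_0^TF_t\,dt$. Using the claim for $j=k$ and $j=k+3$,
\[
|\Delta_v^{k+3}(g-\gtil)|\le C\varepsilon\int_0^\infty\min\bigl(|v|^k,\,|v|^{k+3}t^{-3/2}\bigr)\,dt\le C\varepsilon|v|^{k+2}.\qedhere
\]
\end{proof}

\section{Conformal compactification}\label{sec:cc}

Let $\gtil$ be given by Proposition \ref{prop:smooth}. By \eqref{eq:hess} and part (b), $e^r$ is strictly $\gtil$-convex outside a compact set. So Lemma \ref{lem:convex} provides an essential subset for $\gtil$, satisfying \eqref{NSC}, whose distance function is $\rtil=r+O(1)$.

In this section and the next, $Y$, $y$, $\theta$, $P$, $\sigma$ and $h_\rho$ refer to $\gtil$, and $\rho=e^{-\rtil}$ near infinity. The charts $(y,\rho)$ make $\Mbar=M\cup(Y\times\{0\})$ a smooth compact manifold with boundary, and $\rho$ is a smooth defining function. By \eqref{eq:gbar},
\[
\rho^2g=d\rho^2+h_\rho+Z,\qquad Z=\rho^2(g-\gtil).
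\]
Consider the \textit{dilated charts}
\[
(y,\rho)=(y_0+\rho_0\bar y,\ \rho_0\bar\rho),\qquad |\bar y^\alpha|<1,\quad \tfrac12<\bar\rho<2.
\]
By Lemmas \ref{lem:zero} and \ref{lem:high}, they satisfy the hypothesis of Proposition \ref{prop:smooth}(c) uniformly. The components of $Z$ in the coordinates $(y,\rho)$ are $\bar\rho^2$ times the components of $g-\gtil$ in the dilated chart. Hence, for a small fixed $c>0$,
\begin{equation}\label{eq:Z}
|Z|+\rho|\partial Z|\le C\omega,\qquad
|\Delta_v^{k+3}Z|\le C\omega\,(|v|/\rho)^{k+2}\quad\text{if }|v|\le c\rho.
\end{equation}
In particular $\rho^2g$ extends to a continuous metric on $\Mbar$, and $|d\rho|=1$ on the boundary.

\begin{proof}[Proof of the regularity statement in Theorem \ref{thm:holder}]
Take $\omega=e^{-ar}$. Lemma \ref{lem:high} says that
\begin{equation}\label{eq:classes}
\theta\in\cZ^a,\qquad\sigma\in\cZ^{a-1},\qquad P\in\cZ^{a-2}.
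\end{equation}
The derivative $\partial^N(\rho^2P)$ is a combination of the terms $\rho^{2-i}\partial^{N-i}P$ with $i\le2$. By Lemma \ref{lem:spaces}(a), $\theta+\rho^2P$ therefore satisfies \eqref{eq:HL} with exponent $a$. So $h_\rho\in\sC^a$ by Lemma \ref{lem:spaces}(c).

Let $s=\min(a,k+2)$. If $|v|\le c\rho$, then \eqref{eq:Z} gives $|\Delta_v^{k+3}Z|\le C|v|^s$. Otherwise $\rho\le C|v|$ at every point that occurs in the difference, and $|Z|\le C\rho^a$ gives the same bound. Thus $Z\in\sC^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}\textup{(a)}]
After normalizing $\omega$ and replacing it by $\omega^*$, we may assume that it is a rate. Take $k=0$. By Lemma \ref{lem:high}, $\partial_y\theta'=O(e^r\omega)$ is integrable, so $\partial_y\theta$ converges uniformly as $\rho\to0$. The same lemma gives $\rho^2P\in\cO(\omega^*)$. So $\partial_\rho\theta$, $\partial(\rho^2P)$ and $\partial Z$ are all $O(e^r\omega^*)$, and they tend to zero. Hence $\rho^2g$ is $C^1$ on $\Mbar$.

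Next let $w=1/\rho$, which is comparable to $e^r$. By \eqref{eq:hess} for $\gtil$ and Proposition \ref{prop:smooth}(b),
\[
\nabla^2w=wg+O(e^r\omega^*).
\]
Along a normal $g$-geodesic from $K$, let $e$ be a parallel unit vector orthogonal to $\partial_r$. Then
\[
(dw(e))'=O(e^r\omega^*),\qquad (w'-w)'+(w'-w)=O(e^r\omega^*).
\]
Since $\omega^*$ satisfies \eqref{Dini}, $|dw-w\,dr|_g$ is bounded. This says that $d\log(\rho e^r)$ is bounded with respect to $\rho^2g$. So $\rho e^r$ and its reciprocal are Lipschitz on $\Mbar$, and therefore so is $e^{-2r}g$. In particular $\Mbar$ is the metric completion of $(M,e^{-2r}g)$, which is $M\cup M(\infty)$.

The last paragraph applies equally if $\rho$ is constructed from a different essential subset, because the two distance functions differ by a bounded amount. So the single metric $e^{-2r}g$ is Lipschitz in both compactifications. The transition maps are then bi-Lipschitz, and the transformation law for Christoffel symbols bounds their second derivatives, as in \cite{CH,Bah}. Thus the two structures are $C^{1,1}$ compatible.
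\end{proof}

\section{Hyperbolic ends}\label{sec:model}

We now prove Theorem \ref{thm:model}. By Proposition \ref{prop:smooth}(c), $|\widetilde\nabla^j(g-\gtil)|=O(\rho^a)$ for $j\le k+1$. So it is enough to find $g_0$ with
\begin{equation}\label{eq:goal}
|\widetilde\nabla^j(g_0-\gtil)|=O(\rho^a)\quad\text{for all }j.
\end{equation}
We construct $g_0$ near infinity and extend it arbitrarily to the rest of $M$.

\subsection{Low dimensions}

Suppose $n\le2$ and $a<2$. By \eqref{eq:classes}, $\rho^2P\in\cO^a$, so $h_\rho\in\cZ^a$. By Lemma \ref{lem:spaces}(a),
\begin{equation}\label{eq:small}
\rho\,\partial u\in\cO^{a/2},\qquad \rho^2\partial^2u\in\cO^a\qquad\text{for all }u\in\cZ^a.
\end{equation}

There is a conformal diffeomorphism $F_0$ of class $\sC^{a+1}$ from $(Y,h_0)$ to a smooth manifold $(\Sigma,\widehat h)$ of constant curvature $\kappa$. For $n=1$ this is trivial, with $\kappa=0$. For $n=2$ it follows from uniformization, once we know that isothermal coordinates are of class $\sC^{a+1}$. To see this, note that the Beltrami coefficient $\mu$ of $h_0$ lies in $\sC^a$. After a linear change of variables, a dilation and a cutoff, it is small in $\sC^a$ and supported in the unit disc. The Beurling transform $\mathcal B$ is bounded in $\sC^a$ on functions with this support, so $v=\mu(1+\mathcal Bv)$ has a small solution $v\in\sC^a$. Adding the Cauchy transform of $v$ to the complex coordinate gives the isothermal chart.

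Embed $\Sigma$ isometrically in a Euclidean space, and let $\pi$ be the nearest point projection. By Lemma \ref{lem:spaces}(b) and (d), $F_0$ extends for small $\rho$ to a map $F(y,\rho)=F_\rho(y)\in\Sigma$ of class $\cZ^{a+1}$. Then $\partial_yF\in\cZ^a$ and $\partial_\rho F\in\cO^a$. Define $\phi\in\cZ^a$ by $ne^{2\phi}=\tr_{h_\rho}F_\rho^*\widehat h$. Since $F_0$ is conformal, Lemma \ref{lem:spaces}(b) gives
\[
F_\rho^*\widehat h-e^{2\phi}h_\rho\in\cO^a.
\]
Let $V=dF_\rho(\operatorname{grad}_{h_\rho}\phi)$, and put
\[
X=\pi\bigl(F-\tfrac12\rho^2V\bigr),\qquad\rhat=\rho e^\phi.
\]
By \eqref{eq:small}, $\rho V\in\cO^{a/2}$, while $\rho^2V$ and $\rho^2\partial V$ lie in $\cO^a$. Modulo $\cO^a$ we therefore have
\[
dX\equiv d_yF-\rho V\,d\rho,\qquad d\rhat\equiv e^\phi(d\rho+\rho\,d_y\phi).
\]
It follows that
\[
X^*\widehat h\equiv e^{2\phi}(h_\rho-2\rho\,d\rho\,d_y\phi),\qquad
d\rhat^{\,2}\equiv e^{2\phi}(d\rho^2+2\rho\,d\rho\,d_y\phi).
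\]
The cross terms cancel, so $d\rhat^{\,2}+X^*\widehat h\equiv\rhat^{\,2}\gtil$.

The map $\Phi=(X,\rhat)$ is smooth for $\rho>0$ and $C^1$ up to $\rho=0$. There it restricts to $F_0$ and has invertible differential. So it is a diffeomorphism between neighbourhoods of the boundaries. Hence
\[
g_0=\Phi^*\Bigl(\rhat^{\,-2}\bigl(d\rhat^{\,2}+(1-\tfrac14\kappa\rhat^{\,2})^2\,\widehat h\bigr)\Bigr)
\]
is hyperbolic and smoothly conformally compact, and it satisfies \eqref{eq:goal}. This proves case (i).

\begin{proof}[Proof of Theorem \ref{thm:lip}\textup{(b)}]
Apply case (i) with $a=1$ and $k=0$. In the charts $(X,\rhat)$, the Christoffel symbols of $g_0$ are $O(1/\rhat)$. So $\rhat^{\,2}(g-g_0)$ is $O(\rhat)$ and has bounded first derivatives.
\end{proof}

\subsection{Fast decay}

Suppose (ii) or (iii) holds. In this subsection all geometric objects belong to $\gtil$, and we write $r$ for $\rtil$. We use the hyperbolic Cartan connection, as in \cite{MinOo}. Give $\cV=TM\oplus\bR\bx$ the Lorentzian metric that extends $\gtil$, with $\bx\perp TM$ and $\langle\bx,\bx\rangle=-1$. Set
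\[
D_X\bx=X,\qquad D_XX_1=\nabla_XX_1+\gtil(X,X_1)\,\bx.
\]
This connection is metric. Its curvature acts as $E$ on $TM$ and annihilates $\bx$. The frame consisting of $\ell_\pm=e^{\mp r}(\bx\pm e_0)$ and $e_1,\dots,e_n$ is parallel along normal geodesics. In tangential directions,
\[
D\ell_+=2\theta^ie_i,\qquad D\ell_-=2P^ie_i,\qquad
De_j=\sigma^i{}_je_i+\theta^j\ell_-+P^j\ell_+.
\]
Since $a>2$, \eqref{eq:classes} shows that $\theta$, $\sigma$, $P$ converge uniformly, with errors $O(\rho^a)$, $O(\rho^{a-1})$, $O(\rho^{a-2})$. Replacing them by their limits defines a continuous metric connection $D_\infty$ near infinity. It does not depend on the frame chosen on $Y$. Measured in the frame $\bx,e_0,\dots,e_n$,
\begin{equation}\label{eq:DD}
|D-D_\infty|=O(\rho^a).
\end{equation}

\begin{lemma}
The connection $D_\infty$ is flat in the sense of distributions.
\end{lemma}

\begin{proof}
The curvature of $D_\infty$ is the distributional limit of the curvatures of $D$ on the level sets of $r$, regarded as two-forms on $W$. This proves the lemma if $n=1$. In general the nonzero entries of these curvatures are, up to constant factors,
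\begin{align*}
T^i&=d\theta^i+\sigma^i{}_j\wedge\theta^j=O(\rho^{a-1}),\\
\Omega^i{}_j&=d\sigma^i{}_j+\sigma^i{}_l\wedge\sigma^l{}_j+2(P^i\wedge\theta^j+\theta^i\wedge P^j)=O(\rho^{a-2}),\\
B^i&=dP^i+\sigma^i{}_j\wedge P^j=O(\rho^{a-3}).
\end{align*}
The bounds hold because $E(\partial_\alpha,\partial_\beta)=O(\rho^{a-2})$. This proves the lemma if $a>3$.

Now let $n\ge4$. Differentiating the formula for $\Omega$ gives
\begin{equation}\label{eq:bianchi}
2(\theta^j\wedge B^i-\theta^i\wedge B^j)=d\Omega^i{}_j+\sigma*\Omega+P*T.
\end{equation}
The left side is an injective linear function of $B$. Indeed, suppose it vanishes. Wedging with $\theta^i$ gives $\theta^j\wedge\theta^i\wedge B^i=0$ for all $j$, with no summation. As $n\ge4$, this forces $\theta^i\wedge B^i=0$, so $B^i=\theta^i\wedge\beta^i$ for some one-forms $\beta^i$. Then $\theta^i\wedge\theta^j\wedge(\beta^i+\beta^j)=0$. So the $\theta^l$-components satisfy $\beta^i_l=-\beta^j_l$ for distinct $i,j,l$. At least three indices differ from $l$, so $\beta^i_l=0$ for $i\ne l$, and $B=0$.

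We may therefore solve \eqref{eq:bianchi} for $B$, with coefficients that are smooth functions of $\theta$. These coefficients are bounded in $C^1(W)$ by \eqref{eq:classes}. Since $\Omega$ and $T$ tend to zero uniformly, an integration by parts shows that $B\to0$ as a distribution.
\end{proof}

A connection with $L^p$ coefficients, $p$ greater than the dimension, and with zero distributional curvature has local parallel frames of class $W^{1,p}$ \cite{Mar}. So on each small ball far out there is a continuous $D_\infty$-parallel isometry $U$ from $\cV$ to the trivial bundle with fibre $\bR^{n+1,1}$. It is unique up to a constant Lorentz transformation. We now smooth the developing map $U\bx$.

The dilated charts show that $\gtil$ has bounded geometry. Fix $\delta$ much smaller than its injectivity radius. Let $\chi(p,q)$ be a smooth kernel supported in $\{d(p,q)<\delta\}$, with all derivatives bounded and $\int\chi(p,q)\,dq=1$. Let $\Pi_{pq}:\cV_p\to\cV_q$ be $D$-parallel transport along the short geodesic. Define
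\[
\xi(p)=\int\chi(p,q)\,U_q\Pi_{pq}\bx_p\,dq\in\bR^{n+1,1}.
\]
To estimate $\xi$ near a point $p_0$, put $\varepsilon=\rho(p_0)^a$. Trivialize $\cV$ over $B_{3\delta}(p_0)$ by radial $D$-parallel transport of the frame $\bx,e_0,\dots,e_n$ at $p_0$, and normalize $U_{p_0}=1$. By Proposition \ref{prop:smooth}(a), the connection form of $D$ and the matrix $\Pi-1$ are $O(\varepsilon)$ in every $C^j$. By \eqref{eq:DD}, $U-1=O(\varepsilon)$ in $C^0$. In the formula
\[
\xi(p)-\bx_p=\int\chi(p,q)\,(U_q\Pi_{pq}-1)\,\bx_p\,dq,
\]
no $p$-derivative falls on $U$. So $\xi-\bx=O(\varepsilon)$ in every $C^j$. Also $\langle d\bx,d\bx\rangle=\gtil+O(\varepsilon)$ in every $C^j$, since $D_X\bx=X$.

Hence $\xi/\sqrt{-\langle\xi,\xi\rangle}$ is a local diffeomorphism into the unit hyperboloid, and it pulls the hyperbolic metric back to a metric $g_0$ satisfying \eqref{eq:goal}. Changing $U$ changes this map by an isometry, so $g_0$ is well defined near infinity.

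By Lemma \ref{lem:convex}, $g_0$ has an essential subset outside which it is hyperbolic. Its own $\theta$ and $P$ are then independent of the distance, by \eqref{eq:ode}. So $g_0$ is smoothly conformally compact, by \eqref{eq:gbar} and Lemma \ref{lem:zero}. This completes the proof of Theorem \ref{thm:model}.

\section{Examples}\label{sec:ex}

We now prove the negative statements in Theorems \ref{thm:lip} and \ref{thm:holder}. All the examples live on $M=\bR\times\bT^n$, where $\bT^n=(\bR/2\pi\mathbb Z)^n$ has its flat metric $g_\bT$. They equal $dt^2+e^{-2t}g_\bT$ for $t\le-1$. We describe them only for large $t$, and we put $\rho=e^{-t}$. In each case Lemma \ref{lem:convex} applies with $u=|t|$ near infinity, and it gives an essential subset satisfying \eqref{NSC}, with $r=|t|+O(1)$.

We use the conformal change formula for $g=\rho^{-2}\gbar$,
\begin{equation}\label{eq:conf}
\rho^4E=\rho^2\overline R+\rho\,\overline\nabla^2\rho\owedge\gbar+(1-|d\rho|^2_{\gbar})\,\overline\cK.
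\end{equation}
We write $\gamma=\rhat^{\,2}g$ for a hypothetical compactified metric on some $\Mbar$.

\subsection{The exponent}\label{sec:ex1}

Let $g=dt^2+e^{2t+2u(t)}g_\bT$. Its radial sectional curvatures are $-(1+u')^2-u''$, and its tangential ones are $-(1+u')^2$. Fix $\chi\in C_c^\infty((-3,3))$ with $\chi=1$ on $[-1,1]$.

First take
\[
u'=\sum_j\varepsilon_j\chi(t-10j)
\]
with summable $\varepsilon_j>0$. Then $|\nabla^iE|\le C_i\varepsilon_j$ for $|t-10j|\le5$. Let $\nu(p)$ be the volume of $B_1(p)$ minus the volume of a hyperbolic unit ball. For large $j$, the unit balls centred on $t=10j$ and on $t=10j+5$ are embedded, and they have constant curvature $-(1+\varepsilon_j)^2$ and $-1$ respectively. So $\nu$ is comparable to $\varepsilon_j$ on $t=10j$, and vanishes on $t=10j+5$.

\begin{lemma}\label{lem:vol}
If this metric is $C^{m,\alpha}$ conformally compact, with $0<\alpha\le1$, then $\varepsilon_j=O(e^{-10j(m+\alpha)})$.
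\end{lemma}

\begin{proof}
Put $s=m+\alpha$. Let $q\in\partial\Mbar$ belong to the end $t\to+\infty$. Choose coordinates $(y,\rhat)$ centred at $q$, with $\partial_{\rhat}$ orthogonal to the boundary at $q$, and let $p_\tau=(0,\tau)$.

Replace $\gamma$ by its Taylor polynomial of degree $m$ at $q$. This changes $g$ on $B_2(p_\tau)$ by a relative error $O(\tau^s)$, so it changes $\nu(p_\tau)$ by $O(\tau^s)$. After dilation by $1/\tau$, the modified metric depends smoothly on $\tau$ down to $\tau=0$. There it is a half-space metric of constant curvature $-|d\rhat|^2_{\gamma(q)}$. Hence
\[
\nu(p_\tau)=f(\tau)+O(\tau^s)
\]
with $f$ smooth at $0$.

Since $t(p_\tau)\to\infty$ continuously, $\nu(p_\tau)$ vanishes along a sequence $\tau\to0$. So the Taylor coefficients of $f$ of order less than $s$ vanish, and $\nu(p_\tau)=O(\tau^s)$. In particular $f(0)=0$, which forces $|d\rhat|_{\gamma(q)}=1$. The curve $p_\tau$ therefore has $g$-speed $\tau^{-1}(1+O(\tau^\alpha))$, so $\tau\le Ce^{-t(p_\tau)}$. Now choose $\tau$ with $t(p_\tau)=10j$.
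\end{proof}

With $\varepsilon_j=e^{-10ja}$, the metric satisfies \eqref{AHak} for every $k$, and it is not $\sC^s$ conformally compact for any $s>a$. If $\omega$ is as in Theorem \ref{thm:lip}(c) and $e^r\omega$ is unbounded, take $\varepsilon_j=\min(\omega(10j),e^{-5j})$. Then $e^{10j}\varepsilon_j$ is unbounded, so the metric is not $C^{0,1}$ conformally compact. This proves Theorem \ref{thm:lip}(c) for $n\le2$.

Next take
\[
u=\sum_je^{-10ja}\lambda_j^{-k-2}\chi(t-10j)\sin\lambda_jt,\qquad\lambda_j=e^{j^2}.
\]
Then \eqref{AHak} holds, and $\Scal=-2nu''-n(n+1)(1+u')^2$. If $\gamma$ were $C^{k+2,\alpha}$ with $\alpha>0$, then $g$ would be uniformly $C^{k+2,\alpha}$ in dilated charts. So $\partial_t^k\Scal$ would be uniformly $\alpha$-H\"older along the $t$-geodesics. But near $t=10j$ it oscillates by at least $ce^{-10ja}$ over intervals of length $\pi/\lambda_j$, and $e^{-10ja}\lambda_j^\alpha\to\infty$. Hence the exponent $\min(a,k+2)$ is optimal.

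\subsection{The integral condition}

Let $n\ge3$, let $\omega$ be as in Theorem \ref{thm:lip}(c), and suppose \eqref{Dini} fails. We may assume $b\ge1$. We may also replace $\omega$ by $\min(\omega,e^{-r})$, since by monotonicity \eqref{Dini} still fails. Then the numbers $c_j=2^j\omega(j\log2)$ satisfy $c_j\le1$ and $\sum c_j=\infty$.

Let $\chi\ge0$ be smooth, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Using coordinates $x,y,z,x_4,\dots,x_n$ on $\bT^n$, put
\begin{gather*}
f(x,\rho)=\sum_{j\ge1}2^{-j}c_j\,\chi(2^j\rho)\sin2^jx,\\
\gbar=d\rho^2+dx^2+e^{2f}dy^2+e^{-2f}dz^2+\sum_{i\ge4}dx_i^2,\qquad g=\rho^{-2}\gbar.
\end{gather*}
The function $f$ is continuous up to $\rho=0$. Only terms with $2^j\rho<1$ contribute, and at most one of them contributes to $f_\rho$. So $\rho f_\rho\in\cO(\omega)$, the derivative $f_\rho$ is bounded, and $|f_x|\le C(1+t)$. For $N\ge2$,
\[
\rho^N|\partial_x^Nf|\le C\sum_{2^j\rho<1}(2^j\rho)^N\omega(j\log2)
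\le C\omega(t)\sum_{2^j\rho<1}(2^j\rho)^{N-b}\le C_N\omega(t).
\]
Also $\rho^2(1+t)^2\le C\omega(t)$. By \eqref{eq:conf}, each component of $\rho^4E$ is a sum of smooth functions of $f$ multiplied by $\rho f_\rho$, $\rho^2\partial^2f$ or $\rho^2\partial f*\partial f$. All of these lie in $\cO(\omega)$, so $|\nabla^jE|=O(\omega)$ for every $j$. On the other hand,
\begin{equation}\label{eq:blow}
f_x(x,\rho)\to+\infty\ \text{ as }\rho\to0,\quad\text{whenever $x/2\pi$ is a dyadic rational}.
\end{equation}

Suppose that $g$ has a Lipschitz compactification $(\Mbar,\gamma)$, and write $\gamma=e^{2w}\gbar$ on our end. Let $V$ be a smooth vector field on $\Mbar$. Then $\mathcal L_V\gamma$ is bounded. The norm of its trace-free part is conformally invariant, so
\begin{equation}\label{eq:ck}
|(\mathcal L_V\gbar)_0|_{\gbar}\le C.
\end{equation}
We shall contradict this in three steps.

\textit{Step 1: the components of $V$ in our coordinates are $C^{0,1/2}$ up to $\rho=0$.} We use Reshetnyak's trace-free Korn inequality \cite{Res}: for cubes $Q'\subset Q$ in dimension at least three, and $1<p<\infty$,
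\[
\|V\|_{W^{1,p}(Q)}\le C\bigl(\|(\mathcal L_V\delta)_0\|_{L^p(Q)}+\|V\|_{L^p(Q')}\bigr).
\]
Take $p=2(n+1)$. At a point of $\{\rho=0\}$, rescale $y$ and $z$ so that $\gbar=\delta$ there. Dilate a cube of side $\ell$ resting on that point to unit size. Let $Q$ be this cube raised by a small amount $\epsilon$, and let $Q'$ lie in its upper half.

Since $|\partial\gbar|\le C(1+|\log\rho|)$, both $\|\gbar-\delta\|_{L^\infty(Q)}$ and $\|\partial\gbar\|_{L^p(Q)}$ tend to zero with $\ell$, uniformly in $\epsilon$. By \eqref{eq:ck},
\[
|(\mathcal L_V\delta)_0|\le C+C|\gbar-\delta||\partial V|+C|\partial\gbar||V|.
\]
As $\|V\|_{L^\infty}\le C\|V\|_{W^{1,p}}$, the last two terms can be absorbed when $\ell$ is small. So $\|V\|_{W^{1,p}(Q)}$ is bounded independently of $\epsilon$. Morrey's inequality finishes the step.

\textit{Step 2: for some $V$, the component $V^x$ is nonzero somewhere on $\{\rho=0\}$.} Choose finitely many fields $V_i$ that span every tangent space of $\Mbar$. Then $e^{-w}=|dx|_\gamma\le C\sum|V_i^x|$. If every $V_i^x$ vanished on $\{\rho=0\}$, Step 1 would give $e^w\ge c\rho^{-1/2}$. The compact manifold $(\Mbar,\gamma)$ would then have infinite volume, which is absurd.

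\textit{Step 3.} By continuity we may assume that $V^x>0$ at a boundary point $q$ whose coordinate $x(q)/2\pi$ is dyadic. Compare the $yy$ and $zz$ components in \eqref{eq:ck}. This gives
\[
\partial_yV^y-\partial_zV^z+2V^xf_x+2V^\rho f_\rho=O(1).
\]
Fix $x=x(q)$ and $\rho$, and integrate against a bump function $\zeta\ge0$ of the remaining variables, supported near $q$. The first two terms give a bounded contribution after integration by parts, and the fourth term is bounded. So $f_x\int\zeta V^x$ is bounded as $\rho\to0$, while $\int\zeta V^x$ has a positive limit. This contradicts \eqref{eq:blow}, and completes the proof of Theorem \ref{thm:lip}.

\subsection{No $C^{1,1}$ compactification}

The last example adapts McMullen's proof \cite{McM} that a bounded function need not be the divergence of a Lipschitz vector field. It rests on a theorem of Ornstein \cite{Orn}: for $\varphi\in C_c^\infty(\bR^2)$, the $L^1$ norm of $\partial_1\partial_2\varphi$ is not bounded by any constant times the sum of the $L^1$ norms of $\partial_1^2\varphi$ and $\partial_2^2\varphi$.

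Given $\omega$, put $\varepsilon_j=2^{-j}\min(1,\omega(3j))$. Let $Q=(2,3)^2$. Choose $\varphi_j,f_j\in C_c^\infty(Q)$ with
\[
|f_j|\le1,\qquad \int f_j\,\partial_1\partial_2\varphi_j\ge1,\qquad
\|\partial_1^2\varphi_j\|_{L^1}+\|\partial_2^2\varphi_j\|_{L^1}\le\varepsilon_j/j.
\]
Let $u_j$ be the Newtonian potential of $f_j$, multiplied by a fixed cutoff that equals $1$ near $\overline Q$ and is supported in $(1,4)^2$. Then $\Delta u_j=f_j$ on $Q$, and $\|u_j\|_{C^{1,1/2}}+\|\Delta u_j\|_{L^\infty}\le C$. Write $\bT^n=\bT^1\times\bT^{n-1}$, with coordinates $(x,x')$, and set
\[
u(x,\rho)=\sum_j\varepsilon_ju_j(10^jx,10^j\rho),\qquad
g=\rho^{-2}\bigl(e^{2u}(dx^2+d\rho^2)+|dx'|^2\bigr).
\]
The summands have disjoint supports. The curvature of $\rho^2g$ involves second derivatives of $u$ only through $\Delta u$. So by \eqref{eq:conf}, $|E|\le C\varepsilon_j$ on the $j$-th support, and $E=0$ elsewhere on this end. Since $r\le3j$ on the $j$-th support for large $j$, \eqref{AHw} holds. Moreover
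\begin{equation}\label{eq:scal}
\Scal_g=-e^{-2u}\bigl(2\rho^2\Delta u+n(n+1)\bigr).
\end{equation}

Suppose that $g$ has a $C^{1,1}$ compactification $(\Mbar,\gamma)$. Let $\widehat g$ be $\rhat^{\,-2}$ times a smooth metric on $\Mbar$. Then $B=\nabla-\widehat\nabla$ and $\nabla B$ are bounded with respect to $g$. Tracing the formula for $\Rc(g)-\Rc(\widehat g)$ gives
\[
\Scal_g=\dv_g\xi+q,\qquad
\xi^l=g^{ij}B^l_{ij}-g^{lj}B^i_{ij},\qquad q=\tr_g\Rc(\widehat g)+B*B.
\]
Thus $\xi$, $\nabla\xi$, $q$ and $dq$ are bounded. Averaging over the isometric action of $\bT^{n-1}$, we may assume that $\xi$ and $q$ are independent of $x'$.

Now dilate all coordinates by $10^j$, so that $(x,\rho)$ ranges over $Q$. There $g$ is bounded in $C^{1,1/2}$, uniformly in $j$. So the components of $\xi$ are uniformly Lipschitz, and $\dv_g\xi$ differs from $\partial_1\xi^1+\partial_2\xi^2$ by a function bounded in $C^{0,1/2}$. Solve \eqref{eq:scal} for $\Delta u$. This expresses $\varepsilon_jf_j$ as the Euclidean divergence of a uniformly Lipschitz field, plus a function bounded in $C^{0,1/2}$. By the Schauder estimate for the Newtonian potential, the latter function is itself such a divergence. Hence
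\[
\varepsilon_jf_j=\partial_1\eta^1+\partial_2\eta^2\quad\text{on }Q,\qquad|\partial\eta|\le C,
\]
with $C$ independent of $j$. Integrating by parts twice, we obtain
\[
\varepsilon_j\le\int\varepsilon_jf_j\,\partial_1\partial_2\varphi_j
=\int\bigl(\partial_2\eta^1\,\partial_1^2\varphi_j+\partial_1\eta^2\,\partial_2^2\varphi_j\bigr)\le C\varepsilon_j/j.
\]
This is false for large $j$, and the proof of Theorem \ref{thm:holder} is complete.

\end{document}
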